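\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\LL}{{\cal L}}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title{A short proof of the perturbation theorem for superstable linear hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Kmit and Lyul'ko proved that if a decoupled non-autonomous first order hyperbolic system
has finite time extinction, then its small perturbations are exponentially stable in $L^2$
and, under a Levi condition, in $C^1$. We give a short proof of this theorem.
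One integration by parts along a characteristic bounds the time derivative of a solution
by the solution itself over a fixed period of the past. Using this bound in $L^2$ and then
in the maximum norm yields the whole smoothing effect from $L^2$ to $C^1$.
\end{abstract}

\emph{Key words:} first order hyperbolic systems, finite time extinction,
bounded perturbations, exponential stability, smoothing

\emph{Mathematics Subject Classification: 35B35, 35B45, 35B65, 35L50}

\section{Introduction}

Consider a linear evolution equation $u'(t)=A(t)u(t)$ in a Banach space. Exponential
stability means that its solutions obey a bound
\[
\|u(t)\|\le Me^{-\gamma(t-\tau)}\|u(\tau)\|,\qquad t\ge\tau,
\]
with some rate $\gamma>0$. When every rate is admissible, one speaks of
\emph{superstability} \cite{Bal}. This happens, in particular, if all solutions vanish after
a fixed time, as they do for a transport equation on an interval with zero inflow.

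Finite time extinction is usually lost under a bounded perturbation. For one-dimensional
hyperbolic systems with reflection boundary conditions, Kmit and Lyul'ko
\cite[Theorem~2.7]{KL} showed what survives. Any prescribed decay rate in $L^2$ is attained
if the perturbation is small enough. If the perturbation also satisfies a Levi condition,
then solutions with $L^2$ data become continuously differentiable and decay at that rate
in $C^1$. The second assertion is the difficult one.

We derive both assertions from the energy estimate and one further lemma. A solution $u$ is
a finite sum of weighted time shifts of $Du$, where the operator $D$ integrates the
perturbation along characteristics. On arbitrary functions $D$ is not smoothing, and the
proof in \cite{KL} therefore works with products containing $D$ twice. Our observation is
that \emph{on solutions a single $D$ already gains a derivative}. Indeed, the $k$-th equation
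turns $(a_k-a_j)\p_tu_k$, where $a_j,a_k$ are characteristic speeds, into a derivative along
the $j$-th characteristic, and this can be integrated by parts. The resulting bound is
pointwise, so it can be used both in $L^2$ and in $L^\infty$.

Section~\ref{sec:setting} contains the statements. Section~\ref{sec:comments} compares the
two proofs and discusses the constants; it is not used later. The estimates and the smoothing
property are established in Section~\ref{sec:evol}, and the perturbation theorem in
Section~\ref{sec:proof}.

\paragraph{Previous work}
Eventual smoothing was studied in \cite{Elt,LavLyu} for autonomous systems and in
\cite{Km11,Km13} for non-autonomous ones. Integration by parts along a transversal
characteristic is a basic tool in Kmit's work, where it is applied to compositions of the
operators in the integral form of the problem. The recent regularity principle of Kmit and
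Recke \cite{KR} also rests on such compositions. For applications to quasilinear problems,
see \cite{KRT,Lyu}. The $L^2$ assertion has autonomous counterparts for nilpotent semigroups
\cite{Chen,GPR}; a short proof by Duhamel's formula is given in \cite[Theorem~1]{GPR}.

We take from \cite{KL} the representation \eqref{rep} and the weighted energy argument,
which is attributed there to Godunov \cite{God}. Both are proved again below. Measuring a
solution in $L^2$ in time, uniformly in space, is common in boundary control; see, e.g.,
\cite{CHOS}. Finally, the Levi condition says that the perturbation is a commutator with the
matrix of speeds. Such commutators are routinely removed in high-frequency damping estimates
for balance laws (see, e.g., \cite{FR}), and our identity \eqref{key} expresses the same
cancellation along a characteristic.

\section{Problem setting and the main results}\label{sec:setting}

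\paragraph{Notation}
Let $\Pi=(0,1)\times\R$ and $\Pi_\tau=(0,1)\times(\tau,\infty)$. We write $\|f\|_\infty$ for
the supremum of $|f|$ over $\Pi$, and $BC^1(\Pi)$ for the space of $f\in C^1(\overline\Pi)$ with
\[
\|f\|_1=\|f\|_\infty+\|\p_xf\|_\infty+\|\p_tf\|_\infty<\infty .
\]
For a matrix, either norm means the maximum over the entries. The Euclidean norm is
$|\cdot|$, the norm of $L^2(0,1)^n$ is $\|\cdot\|$, and $u(t)$ stands for $u(\cdot,t)$.
For a continuous vector function $w(x,t)$ and $r\le s$, put
\[
\|w\|_{2,[r,s]}=\max_{0\le x\le1}\Bigl(\int_r^s|w(x,t)|^2dt\Bigr)^{1/2},\qquad
\|w\|_{\infty,[r,s]}=\max_{0\le x\le 1}\,\max_{r\le t\le s}|w(x,t)|.
\]

\paragraph{Problem setting}
The object of study is the system
\begin{equation}\label{sys}
\p_tu+a(x,t)\p_xu+b(x,t)u=0,\qquad b=b_d+\tilde b,
\end{equation}
for $u=(u_1,\dots,u_n)$. Here $a=\diag(a_1,\dots,a_n)$ and $b_d=\diag(b_1,\dots,b_n)$
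describe the unperturbed system, and the $n\times n$ matrix $\tilde b=(\tilde b_{jk})$ is the
perturbation. The standing assumption is that, for some $0\le m\le n$ and $\Lambda_0>0$,
\begin{equation}\label{coef}
a_j,\,b_j,\,\tilde b_{jk}\in BC^1(\Pi),\qquad
a_j\ge\Lambda_0\ \ (j\le m),\qquad a_j\le-\Lambda_0\ \ (j>m).
\end{equation}
Let $x_j=0$ for $j\le m$ and $x_j=1$ for $j>m$, so that $u_j$ enters the strip at $x_j$ and
leaves it at $1-x_j$. The boundary conditions, with real constants $p_{jk}$, are
\begin{equation}\label{bc}
u_j(x_j,t)=(Pu)_j(t):=\sum_{k=1}^np_{jk}\,u_k(1-x_k,t),\qquad j\le n .
\end{equation}

By a \emph{classical solution in $\Pi_\tau$} we mean a function
$u\in C^1(\overline\Pi_\tau)^n$ satisfying \eqref{sys} and \eqref{bc}. We quote only one
result, the standard existence theorem (\cite[Theorem~2.1]{Km08}; see also \cite{AM}):
\begin{quote}
\it Under \eqref{coef}, for every $\tau\in\R$ and $\vphi\in C_0^\infty(0,1)^n$ there is a
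classical solution in $\Pi_\tau$ with $u(\tau)=\vphi$.
\end{quote}
As in \cite{KL}, it serves to define the solution operators $\tilde U(t,\tau)\vphi=u(t)$.

\paragraph{Characteristics and integral representation}
For $(x,t)\in\overline\Pi$ and $\xi\in[0,1]$, define $\om_j(\xi)=\om_j(\xi,x,t)$ and
$c_j(\xi)=c_j(\xi,x,t)$ by
\begin{equation}\label{char}
\p_\xi\om_j(\xi)=\frac1{a_j(\xi,\om_j(\xi))},\quad \om_j(x)=t,\qquad
c_j(\xi)=\exp\int_x^\xi\frac{b_j}{a_j}(\eta,\om_j(\eta))\,d\eta .
\end{equation}
With $h=1/\Lambda_0$, we have
\begin{equation}\label{delay}
t-h\le\om_j(\xi,x,t)\le t\qquad\text{for $\xi$ between $x_j$ and $x$}.
\end{equation}
Introduce the operators
\begin{align*}
(CPw)_j(x,t)&=c_j(x_j)\,(Pw)_j(\om_j(x_j)),\\
(Dw)_j(x,t)&=-\sum_{k=1}^n\int_{x_j}^xc_j(\xi)
\Bigl(\frac{\tilde b_{jk}}{a_j}\,w_k\Bigr)(\xi,\om_j(\xi))\,d\xi .
\end{align*}
Thus $CP$ belongs to the unperturbed problem, while $D$ carries all of $\tilde b$, including
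its diagonal. By \eqref{delay}, the values of $CPw$ and $Dw$ at time $t$ involve $w$ only at
times in $[t-h,t]$. For a classical solution in $\Pi_\tau$, integrating
$\frac{d}{d\xi}\bigl[c_j(\xi)u_j(\xi,\om_j(\xi))\bigr]$ from $x_j$ to $x$ gives
\begin{equation}\label{int}
u=CPu+Du\qquad\text{for }t\ge\tau+h .
\end{equation}

The hypothesis of \cite{KL} that expresses finite time extinction of the unperturbed
problem is
\begin{equation}\label{nil}
(CP)^N=0\ \text{ on }C(\overline\Pi)^n\quad\text{for some integer }N\ge1 .
\end{equation}
We then set $d=Nh$. Iterating \eqref{int} gives $u=(CP)^Nu+\sum_{i<N}(CP)^iDu$ for
$t\ge\tau+d$. The first term vanishes by \eqref{nil}, applied to any continuous extension of
$u$ to $\overline\Pi$. Hence
\begin{equation}\label{rep}
u=\sum_{i=0}^{N-1}(CP)^iDu\qquad\text{for }t\ge\tau+d .
\end{equation}

\paragraph{The results}
The letter $K$ denotes positive constants that may change from line to line. They depend only
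on the unperturbed problem (that is, on $a$, $b_d$, $p_{jk}$, $\Lambda_0$, $N$) and on an
upper bound for $\|\tilde b\|_\infty$. The \emph{Levi condition} reads
\begin{equation}\label{levi}
\tilde b_{jk}=\beta_{jk}\,(a_k-a_j)\quad\text{with }\beta_{jk}\in BC^1(\Pi),
\qquad\text{for all }j,k\le n .
\end{equation}
For $j=k$ it says that $\tilde b_{jj}=0$. We write $\beta=(\beta_{jk})$.

\begin{thm}\label{thm:evol}
Assume \eqref{coef}. Then the operators $\tilde U(t,\tau)$, $t\ge\tau$, extend to a strongly
continuous, exponentially bounded evolution family on $L^2(0,1)^n$.
\end{thm}

\begin{thm}\label{thm:smooth}
Assume \eqref{coef}, \eqref{nil} and \eqref{levi}. If $\vphi\in L^2(0,1)^n$ and
$t\ge\tau+2d$, then $\tilde U(t,\tau)\vphi\in C^1([0,1])^n$ and
\begin{equation}\label{smooth}
\|\tilde U(t,\tau)\vphi\|_{C^1([0,1])^n}\le
K\|\beta\|_1^2\,\|\tilde U(t-2d,\tau)\vphi\| .
\end{equation}
\end{thm}

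These two statements need no smallness of $\tilde b$, and they contain Theorems~2.3 and~2.5
of \cite{KL}. The main result is the perturbation theorem.

\begin{thm}\label{thm:main}
Assume \eqref{coef} and \eqref{nil}, and let $\gamma>0$. There are $\eps>0$ and
$M_1\ge M\ge1$, depending only on $\gamma$ and the unperturbed problem, such that the
following holds whenever $\|\tilde b\|_\infty<\eps$.

{\rm(i)} We have
\begin{equation}\label{bound1}
\|\tilde U(t,\tau)\|_{\LL(L^2(0,1)^n)}\le Me^{-\gamma(t-\tau)}\qquad\text{for }t\ge\tau .
\end{equation}

{\rm(ii)} If $\tilde b$ satisfies \eqref{levi}, then, with $T_1=2d+\log(1+\|\beta\|_1^2)$,
\begin{equation}\label{bound2}
\|\tilde U(t,\tau)\|_{\LL(L^2(0,1)^n,\,C^1([0,1])^n)}\le M_1e^{-\gamma(t-\tau)}
\qquad\text{for }t\ge\tau+T_1 .
\end{equation}
One may also take $T_1=2d$ if $M_1$ is replaced by $M_1\|\beta\|_1^2$.
\end{thm}

\begin{rem}
This contains \cite[Theorem~2.7]{KL}. There, part (ii) is stated under the stronger
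assumption $\|\tilde b\|_1<\eps$ and with an unspecified $T_1$.
\end{rem}

\section{Examples and comments}\label{sec:comments}

\subsection{Which steps of the original proof become unnecessary}

The proof of part (ii) in \cite{KL} has three stages. First, \eqref{rep} is substituted into
itself, and the operators $D^2$ and $D(CP)^iD$ are shown to improve $L^2$-regularity to
continuity. This requires changes of variables in double integrals, which degenerate where
two speeds coincide. Second, a separate smoothing theorem from \cite{Km11} leads from $C$
to $C^1$. Third, a $C^1$ a priori estimate for compatible data propagates the bound. Part (i)
is proved by another method, namely the variation of constants formula followed by an
induction with Gronwall's inequality.

All of this is replaced here by Lemma~\ref{lem:main}. Its proof involves only single integrals
and only classical solutions.

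\subsection{The constants $M_1$ and $T_1$ cannot both be independent of $\beta$}

Theorem~\ref{thm:main} allows either of the two constants to be independent of the
perturbation. Both are uniform over perturbations with bounded $\|\beta\|_1$. If
$\inf|a_j-a_k|>0$ for all $j\ne k$, this covers all $\tilde b$ with zero diagonal and
$\|\tilde b\|_1<\eps$. In general, however, some dependence on $\beta$ is unavoidable, as the
next example shows. Accordingly, the remarks in \cite{KL} on the uniformity of the smoothing
constant should be read with a bound on $\|\beta\|_1$.

\begin{ex}
Let $n=m=2$, $a_1=1$, $a_2=1+(1+t^2)^{-1}$, $b_d=0$, and
\[
u_1(0,t)=u_2(1,t),\qquad u_2(0,t)=0 .
\]
Then $(CP)^2=0$. Suppose that \eqref{bound2} holds with the same $M_1$ and $T_1$ for all
$\tilde b$ satisfying \eqref{levi} and $\|\tilde b\|_1<\eps$. Choose an integer $L\ge T_1$ and
a function $\chi\in C_0^\infty(\R)$ that equals a constant $\nu>0$ on $[0,L]$ and satisfies
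$\sup|\chi|+\sup|\chi'|<\eps$. Given $\tau$, let $\tilde b_{21}=-\chi(t-\tau)$ be the only
nonzero entry of $\tilde b$. Then \eqref{levi} holds with $\beta_{21}=(1+t^2)\chi(t-\tau)$.

Take $u(\tau)=(\psi,0)$ with $\psi\in C_0^\infty(0,1)$. We have
$u_1(x,t)=y_\tau(t-\tau-x)$, where $y_\tau(\theta)=\psi(-\theta)$ on $[-1,0]$. For
$0\le\theta\le L$, trace the second characteristic back from $(1,\tau+\theta)$ to the
boundary of $\Pi_\tau$, where $u_2=0$. Then $y_\tau(\theta)=u_2(1,\tau+\theta)$ is the
integral of $\nu u_1\,dt$ over this arc. Since $1\le a_2\le2$, we have
$t-\tau-x\le\theta-\frac12$ on the arc. As $\tau\to\infty$, the duration of the arc tends to
$\min(\theta,1)$ and $t-\tau-x$ tends to $\theta-1$ on it, both uniformly. Induction in steps
of length $\frac12$ now shows that $y_\tau$ converges uniformly on $[-1,L]$ to a function $y$
with
\[
y(\theta)=\nu\min(\theta,1)\,y(\theta-1),\qquad 0\le\theta\le L .
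\]
Therefore $u_1(\frac12,\tau+L)\to\frac12\nu^L\psi(\frac12)$, and \eqref{bound2} gives
$\nu^L|\psi(\frac12)|\le2M_1\|\psi\|_{L^2(0,1)}$ for all $\psi\in C_0^\infty(0,1)$.
This is impossible.
\end{ex}

\section{Evolution families}\label{sec:evol}

\subsection{A priori estimates}

We begin with the energy estimate, including its version on vertical segments.

\begin{lem}\label{lem:energy}
Assume \eqref{coef}. Every classical solution in $\Pi_\tau$ satisfies
\[
\|u(s)\|+\|u\|_{2,[r,s]}\le Ke^{K(s-r)}\|u(r)\|\qquad\text{for }\tau\le r\le s .
\]
\end{lem}

\begin{proof}
By \eqref{sys},
\begin{equation}\label{div}
\bigl|\p_t(u_j^2)+\p_x(a_ju_j^2)\bigr|=\bigl|(\p_xa_j)u_j^2-2u_j(bu)_j\bigr|\le K|u|^2 .
\end{equation}
For $\mu>0$ let $E(t)=\sum_j\int_0^1(1+\mu|x-x_j|)\,u_j^2\,dx$, which is equivalent to
$\|u(t)\|^2$. From \eqref{div} we get, with $K$ depending on $\mu$,
\[
E'(t)\le KE(t)+\sum_j(|a_j|u_j^2)(x_j,t)-(1+\mu)\sum_j(|a_j|u_j^2)(1-x_j,t).
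\]
By \eqref{bc}, all boundary values of $u$ are fixed linear combinations of the values
$u_j(1-x_j,t)$. So we can fix $\mu$, depending only on $a$ and the $p_{jk}$, such that
$E'(t)+|u(0,t)|^2\le KE(t)$. Gronwall's inequality gives
\[
\|u(s)\|^2+\int_r^s|u(0,t)|^2dt\le Ke^{K(s-r)}\|u(r)\|^2 .
\]
To bound $\|u\|_{2,[r,s]}$, integrate \eqref{div} over $(0,x)\times(r,s)$:
\[
\Lambda_0\int_r^su_j^2(x,t)\,dt\le\|u(r)\|^2+\|u(s)\|^2
+K\int_r^s\bigl(|u(0,t)|^2+\|u(t)\|^2\bigr)dt .
\]
Every term on the right has just been estimated.
\end{proof}

The next lemma is the core of the proof.

\begin{lem}\label{lem:main}
Assume \eqref{coef} and \eqref{nil}. Let $u$ be a classical solution in $\Pi_\tau$, let
$p\in\{2,\infty\}$, and let $\tau+d\le r\le s$. Then
\begin{equation}\label{small}
\|u\|_{p,[r,s]}\le K\|\tilde b\|_\infty\,\|u\|_{p,[r-d,s]} .
\end{equation}
If \eqref{levi} holds as well, then
\begin{equation}\label{gain}
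\|u\|_{p,[r,s]}+\|\p_tu\|_{p,[r,s]}\le K\|\beta\|_1\,\|u\|_{p,[r-d,s]} .
\end{equation}
\end{lem}

\begin{proof}
Differentiating \eqref{char} in $t$, we find
\[
\p_t\om_j(\xi)=\exp\int_x^\xi\Bigl(\p_t\frac1{a_j}\Bigr)(\eta,\om_j(\eta))\,d\eta .
\]
Hence $\p_t\om_j\ge1/K$, and the functions $\p_t\om_j$, $\p_\xi\p_t\om_j$, $c_j$, $\p_tc_j$,
$\p_\xi c_j$ are continuous and bounded by $K$.

Let $I$ be a compact interval in $[\tau+h,\infty)$, and let $I'=I+[-h,0]$. For $\xi$ between
$x_j$ and $x$, the map $t\mapsto\om_j(\xi,x,t)$ sends $I$ into $I'$, by \eqref{delay}, and its
derivative is at least $1/K$. So, for every continuous function $f$ of time,
\begin{equation}\label{shift}
\|f(\om_j(\xi,x,\cdot))\|_{L^p(I)}\le K\|f\|_{L^p(I')},
\end{equation}
where $p=\infty$ again refers to the maximum norm. With the chain rule and Minkowski's
integral inequality, this gives
\begin{equation}\label{ops}
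\begin{gathered}
\|CPw\|_{p,I}\le K\|w\|_{p,I'},\qquad
\|Dw\|_{p,I}\le K\|\tilde b\|_\infty\|w\|_{p,I'},\\
\|\p_tCPw\|_{p,I}\le K\bigl(\|w\|_{p,I'}+\|\p_tw\|_{p,I'}\bigr)
\end{gathered}
\end{equation}
whenever $w$ and $\p_tw$ are continuous on $[0,1]\times I'$. Each term of \eqref{rep}
contains at most $N$ operators, and $Nh=d$. Thus \eqref{small} follows.

Now assume \eqref{levi}, so that $\|\tilde b\|_1\le K\|\beta\|_1$. In view of \eqref{rep} and
\eqref{ops}, the estimate \eqref{gain} will follow once we show that
\begin{equation}\label{dD}
\|\p_tDu\|_{p,I}\le K\|\beta\|_1\|u\|_{p,I'} .
\end{equation}
Fix $j$, $x$ and $t\in I$. Below, $u$, $\p_tu$ and the entries of $a,b,\tilde b,\beta$ are
evaluated at $(\xi,\om_j(\xi))$, and $\frac d{d\xi}$, $\frac d{dt}$ denote derivatives of the
resulting composite functions. We have
\begin{equation}\label{diff}
\p_t(Du)_j=-\sum_k\int_{x_j}^x\frac d{dt}\Bigl(c_j\frac{\tilde b_{jk}}{a_j}\Bigr)u_k\,d\xi
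-\sum_k\int_{x_j}^xc_j\,\p_t\om_j\,\frac{\tilde b_{jk}}{a_j}\,\p_tu_k\,d\xi .
\end{equation}
Only the second sum contains derivatives of $u$. Along the characteristic,
$\frac{du_k}{d\xi}=\p_xu_k+\p_tu_k/a_j$, so the $k$-th equation of \eqref{sys} gives
$a_k\frac{du_k}{d\xi}+(bu)_k=\frac{a_k-a_j}{a_j}\,\p_tu_k$. Multiplying by $\beta_{jk}$,
we obtain
\begin{equation}\label{key}
\frac{\tilde b_{jk}}{a_j}\,\p_tu_k=\beta_{jk}\,a_k\frac{du_k}{d\xi}+\beta_{jk}\,(bu)_k .
\end{equation}
Insert this into \eqref{diff} and integrate by parts:
\[
\int_{x_j}^xg_{jk}\frac{du_k}{d\xi}\,d\xi
=\bigl[g_{jk}u_k\bigr]_{\xi=x_j}^{\xi=x}-\int_{x_j}^x\frac{dg_{jk}}{d\xi}\,u_k\,d\xi,
\qquad g_{jk}=c_j\,\p_t\om_j\,\beta_{jk}\,a_k .
\]
The function $g_{jk}$ is $C^1$ in $\xi$, with $|g_{jk}|+|dg_{jk}/d\xi|\le K\|\beta\|_1$.
No derivative of $u$ is left, and
\[
|\p_t(Du)_j(x,t)|\le K\|\beta\|_1\Bigl(|u(x,t)|+|u(x_j,\om_j(x_j))|
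+\Bigl|\int_{x_j}^x|u(\xi,\om_j(\xi))|\,d\xi\Bigr|\Bigr).
\]
Taking the $L^p(I)$-norm in $t$ and using Minkowski's inequality and \eqref{shift}, we arrive
at \eqref{dD}.
\end{proof}

\subsection{Existence of the evolution family (proof of Theorem~\ref{thm:evol})}

By Lemma~\ref{lem:energy}, the operator $\tilde U(t,\tau)$ is well defined and linear on
$C_0^\infty(0,1)^n$, and it extends to $L^2(0,1)^n$ with norm at most $Ke^{K(t-\tau)}$.
The same lemma, applied to differences of solutions, shows that $\tilde U(t,r)u(r)=u(t)$ for
every classical solution $u$ in $\Pi_r$. By density,
$\tilde U(t,r)\tilde U(r,\tau)=\tilde U(t,\tau)$.

If $u$ is the classical solution with $u(\tau)=\vphi\in C_0^\infty(0,1)^n$, then $u-\vphi$
satisfies \eqref{bc} and solves \eqref{sys} with the right-hand side $-a\vphi'-b\vphi$.
Computing its energy as in Lemma~\ref{lem:energy}, we get $E'\le KE+K\|\vphi\|_{C^1}^2$ and
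$E(\tau)=0$. Hence $\tilde U(t,\tau)\vphi\to\vphi$ as $t-\tau\to0$, uniformly in $\tau$.
This extends to all $\vphi\in L^2(0,1)^n$ by density. Together with the composition law and
the norm bound, it gives strong continuity in $(t,\tau)$. \qed

\subsection{Smoothing property (proof of Theorem~\ref{thm:smooth})}

Let $u$ be the classical solution with $u(\tau)=\vphi\in C_0^\infty(0,1)^n$, and let
$t\ge\tau+2d$. Recall that, for a $C^1$-function $f$ on an interval $J$ of length $d$,
\begin{equation}\label{sob}
\max_J|f|\le d^{-1/2}\|f\|_{L^2(J)}+d^{1/2}\|f'\|_{L^2(J)} .
\end{equation}
Since $\p_xu=-a^{-1}(\p_tu+bu)$, we have
\begin{align*}
\|u(t)\|_{C^1([0,1])^n}
&\le K\bigl(\|u\|_{\infty,[t,t]}+\|\p_tu\|_{\infty,[t,t]}\bigr)\\
&\le K\|\beta\|_1\,\|u\|_{\infty,[t-d,t]}
&&\text{by \eqref{gain}, $p=\infty$,}\\
&\le K\|\beta\|_1\bigl(\|u\|_{2,[t-d,t]}+\|\p_tu\|_{2,[t-d,t]}\bigr)
&&\text{by \eqref{sob},}\\
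&\le K\|\beta\|_1^2\,\|u\|_{2,[t-2d,t]}
&&\text{by \eqref{gain}, $p=2$,}\\
&\le K\|\beta\|_1^2\,\|u(t-2d)\|
&&\text{by Lemma~\ref{lem:energy}.}
\end{align*}
This is \eqref{smooth} for $\vphi\in C_0^\infty(0,1)^n$. If such functions $\vphi^l$ converge
to $\vphi$ in $L^2(0,1)^n$, then \eqref{smooth} shows that $\tilde U(t,\tau)\vphi^l$ is a
Cauchy sequence in $C^1([0,1])^n$. Its limit is $\tilde U(t,\tau)\vphi$, and \eqref{smooth}
passes to the limit. \qed

\section{Proof of the perturbation theorem}\label{sec:proof}

We shall choose $\eps\le1$, so that the constants $K$ no longer depend on $\tilde b$.

\paragraph{Part (i)}
Let $K_0$ be the constant in \eqref{small}, and put
$\eps=\min\{1,\,e^{-\gamma d}/(2K_0)\}$. By density, it is enough to estimate a classical
solution $u$ with $u(\tau)=\vphi$. For $i\ge0$ let
\[
J_i=[\tau+id,\,\tau+(i+1)d],\qquad Z_i=\|u\|_{2,J_i}<\infty .
\]
For $i\ge1$, the estimate \eqref{small} gives $Z_i\le\frac12e^{-\gamma d}(Z_{i-1}+Z_i)$, and so
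$Z_i\le e^{-\gamma d}Z_{i-1}$. Since $Z_0\le K\|\vphi\|$ by Lemma~\ref{lem:energy}, we get
$Z_i\le Ke^{-\gamma id}\|\vphi\|$.

If $t\in J_{i+1}$, then $\|u(t)\|\le K\|u(r)\|$ for all $r\in J_i$, again by
Lemma~\ref{lem:energy}. Squaring and averaging over $r\in J_i$, we obtain
\[
\|u(t)\|\le KZ_i\le Ke^{2\gamma d}e^{-\gamma(t-\tau)}\|\vphi\| .
\]
For $t\in J_0$ the final bound follows from Lemma~\ref{lem:energy} directly. This proves
\eqref{bound1}.

\paragraph{Part (ii)}
Take $\eps$ and $M$ from part (i) for the rate $\gamma+1$; they serve for the rate $\gamma$
too. Let $K\ge1$ be a constant for which \eqref{smooth} holds, and set
$M_1=KMe^{2\gamma d}\ge M$. For $t\ge\tau+2d$, Theorem~\ref{thm:smooth} and part (i) give
\begin{align*}
\|\tilde U(t,\tau)\vphi\|_{C^1([0,1])^n}
&\le KM\|\beta\|_1^2\,e^{-(\gamma+1)(t-\tau-2d)}\|\vphi\|\\
&=\bigl(\|\beta\|_1^2\,e^{-(t-\tau-2d)}\bigr)\,M_1e^{-\gamma(t-\tau)}\|\vphi\| .
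\end{align*}
The factor in parentheses never exceeds $\|\beta\|_1^2$, and it is less than $1$ when
$t-\tau\ge2d+\log(1+\|\beta\|_1^2)$. This yields both forms of \eqref{bound2} and finishes
the proof of Theorem~\ref{thm:main}. \qed

\end{document}
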